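\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Tautological classes on Hurwitz spaces]{Vanishing of tautological classes on Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Hurwitz space of degree $k$ covers of the projective line by smooth curves of genus $g\geq 2$. We prove that, for every $k$, its tautological Chow ring vanishes in codimension $g$ and higher. For $k\geq 2g$ we show that the ring is nonzero in codimension $g-1$. We also obtain exact bounds for covers with marked points, and we deduce that every ramification stratum of codimension at least $g$ has zero rational Chow class.
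\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In~\cite{lo}, Looijenga proved that the tautological ring of $\cM_g$ vanishes in codimensions greater than $g-2$. For $\cM_{g,n}$ the corresponding bound is $g-1$. It was obtained by Ionel~\cite{io} in cohomology and by Graber and Vakil~\cite{gv} in the Chow ring. All these proofs use spaces of meromorphic functions as a tool. Here we solve the vanishing problem for the spaces of meromorphic functions themselves.

Let $\cH_{k,g}$ be the space of degree $k$ covers of $\PP^1$ by smooth curves of genus $g$, with arbitrary ramification, up to automorphisms of the target. Its dimension is $2g+2k-5$. Canning and Larson defined the tautological ring $R^*(\cH_{k,g})$ and asked about its structure~\cite[Question~2]{cl1}. For $k=2$ this ring is $\QQ$, and for $k=3$ it is known completely, see~\cite{pv,cl2}. For $k=4$ and $k=5$ it is computed in~\cite{cl2} up to codimension about $g/k$, and it is nonzero in all this range. These computations rest on structure theorems for covers of degree at most $5$. As far as we know, no analogue of Looijenga's theorem has been available for $k\geq 4$. Note that for such $k$ the ring is in general larger than the subring coming from $\cM_g$.

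\subsection{The vanishing theorem}

We prove that $R^r(\cH_{k,g})=0$ for $r\geq g$ and all $k$ (Theorem~\ref{thm-hurwitz}). For covers with $n\geq 1$ distinct marked points on the source, the vanishing starts in codimension $g+1$. Thus the bounds depend neither on the degree nor on the number $n\geq 1$.

The input of the proof is the relation $\theta^{g+1}=0$ on the universal Jacobian. Morita~\cite{mo} used it to get relations among tautological classes of families of curves. Clader, Grushevsky, Janda, and Zakharov~\cite{cgjz} derived from it the theorems of Looijenga and Ionel. We take two devices from~\cite{cgjz}. The first is multiplication by the $\psi$-classes of auxiliary points, which removes collisions of these points. The second is successive elimination of monomials by means of coefficients of the relation.

In our case we must also eliminate the powers of the cotangent class of the target. The new step is Lemma~\ref{lem-main}. We put auxiliary points in a fiber of the function and integrate them out. This gives a family of relations in closed form, which turns out to be triangular for a suitable order on monomials.

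\subsection{Exactness of the bounds}

For $k\geq 2g$ our bounds are attained (Theorem~\ref{thm-exact}). To see this, we restrict tautological classes to the locus of functions with one pole. There Ionel's comparison of the cotangent lines of the source and of the target reduces the question to $\cM_{g,n}$.

So for $k\geq 2g$ the last nonzero group of $R^*(\cH_{k,g})$ is in codimension exactly $g-1$. We do not compute the dimension of this group, and we do not claim that the bounds are exact for $k<2g$.

\subsection{Ramification strata}

The Hurwitz space is stratified by the ramification types of the nonsimple critical values. The classes of these strata were studied by Kazarian and Lando~\cite{kl}. We show that the class of any stratum of codimension at least $g$ is zero (Theorem~\ref{thm-strata}).

\subsection{Organization of the paper}

Section~\ref{sec-def} contains the definitions. The vanishing theorem is stated in Section~\ref{sec-statement}. The relations we need are derived in Section~\ref{sec-theta}, and the proof is given in Section~\ref{sec-proof}. Sections~\ref{sec-exact} and~\ref{sec-strata} deal with exactness of the bounds and with ramification strata.

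\section{Definition of tautological classes}\label{sec-def}

We work over $\mathbb{C}$ and assume that $g\geq 2$ and $k\geq 2$. All moduli spaces are smooth Deligne--Mumford quotient stacks, and $A^*$ denotes the Chow ring with rational coefficients. Pullbacks under projections are omitted from the notation.

\subsection{Hurwitz spaces}

Over $\cH_{k,g}$ there are the universal source $\pi\colon\cC\to\cH_{k,g}$, the universal target $\cP\to\cH_{k,g}$, and the universal map $f\colon\cC\to\cP$. Let $\omega$ and $\omega_{\cP}$ be the first Chern classes of the relative cotangent bundles of $\cC$ and $\cP$. Put
\begin{equation}
\xi=-\frac{1}{2k}f^*\omega_{\cP}.
\end{equation}

With rational coefficients we may assume that $\cP=\PP(V)$, where $V$ has rank $2$ and trivial determinant~\cite[Section~2.3]{cl1}. Then $\omega_{\cP}^2=-4c_2(V)$. Therefore
\begin{equation}\label{condition}
\pi_*\xi=1,\qquad \xi^2=\pi^*c
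\end{equation}
for a class $c$ on the base. The proof of the vanishing theorem uses no other property of the Hurwitz space.

\subsection{Tautological rings}\label{sec-rings}

Let $\pi\colon\cC\to B$ be any family of smooth connected projective curves of genus $g$ over a smooth base. Let $\xi\in A^1(\cC)$ satisfy~\eqref{condition}. The \emph{tautological ring} $R^*(B)\subset A^*(B)$ is the $\QQ$-algebra generated by the classes $\pi_*(\omega^a\xi^b)$, $a,b\geq 0$. For $B=\cH_{k,g}$ this is the definition of~\cite{cl1}.

Let $\cC^n$ be the $n$th fiber power of $\cC$ over $B$. We denote by $p_1,\dots,p_n$ the marked points, which may coincide. Let $\psi_i$ and $\xi_i$ be the pullbacks of $\omega$ and $\xi$ from the $i$th factor, and let $\Delta_{ij}$ be the class of the diagonal $p_i=p_j$. The ring $R^*(\cC^n)$ is generated by $R^*(B)$ and all $\psi_i$, $\xi_i$, $\Delta_{ij}$.

We denote by $B_n\subset\cC^n$ the complement of the diagonals and by $R^*(B_n)$ the image of $R^*(\cC^n)$ under restriction. For $B=\cH_{k,g}$ we write $\cH_{k,g,n}$ instead of $B_n$.

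\subsection{Restriction and pushforward}\label{sec-rules}

It is convenient to put $\Delta_{ii}=-\psi_i$. Then restriction to the diagonal $p_i=p_j$ just replaces the index $j$ by $i$, so it preserves the tautological rings.

The pushforward under $\pi\colon\cC^{n+1}\to\cC^n$ also preserves them. Indeed, a product of generators either contains some $\Delta_{i,n+1}$, and then we restrict the other factors to this diagonal, or it is equal to $\psi_{n+1}^a\xi_{n+1}^b$ times a class from $R^*(\cC^n)$.

\section{The vanishing theorem}\label{sec-statement}

Here we state the result for Hurwitz spaces, reduce it to a statement about arbitrary families, and compare it with known cases.

\subsection{Statements}

\begin{theorem}\label{thm-hurwitz}
For all $k\geq 2$, $g\geq 2$, and $n\geq 1$,
\begin{align}
R^r(\cH_{k,g})&=0 \quad\text{for } r\geq g,\label{van-0}\\
R^r(\cH_{k,g,n})&=0 \quad\text{for } r\geq g+1,\label{van-n}\\
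R^r(\cC^n)&=0 \quad\text{for } r\geq g+n.\label{van-c}
\end{align}
\end{theorem}

\begin{theorem}\label{thm-general}
Let $\cC\to B$ and $\xi$ be as in Section~\ref{sec-rings}. If $n\geq 1$ and $r\geq g+1$, then
\begin{equation}
R^r(\cC^n)=\sum_{1\leq i<j\leq n}\Delta_{ij}\cdot R^{r-1}(\cC^n).
\end{equation}
In particular, $R^r(\cC)=0$.
\end{theorem}

\subsection{Theorem~\ref{thm-general} implies Theorem~\ref{thm-hurwitz}}

The argument works for any $B$. Equality~\eqref{van-n} is immediate. A class $\Delta_{ij}\alpha$ with $\alpha\in R^{r-1}(\cC^n)$ is the pushforward of a class in $R^{r-1}(\cC^{n-1})$, so~\eqref{van-c} follows by induction on $n$. Finally, let $\alpha\in R^r(B)$, $r\geq g$. Then $\xi\alpha\in R^{r+1}(\cC)=0$, and hence $\alpha=\pi_*(\xi\alpha)=0$.

\subsection{Check in special cases}

\subsubsection{Degree three}

By~\cite[Theorem~1.1]{cl2}, the last nonzero group of $R^*(\cH_{3,g})$ has codimension $0$ for $g=2$, codimension $1$ for $g=3,4,5$, and codimension $2$ for $g\geq 6$. This agrees with~\eqref{van-0}.

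\subsubsection{Pointed curves}\label{sec-pointed}

Let $B=\cM_{g,1}$, let $y$ be the universal section, and let $\psi$ be its cotangent class. Since $[y]^2=-\psi[y]$, the class
\begin{equation}\label{xi-pointed}
\xi=[y]+\psi/2
\end{equation}
satisfies~\eqref{condition} with $c=\psi^2/4$. We have
\begin{equation}\label{u-pointed}
\pi_*(\omega\xi)=\psi+(g-1)\psi=g\psi.
\end{equation}
So $\psi$ and $[y]$ are tautological, and $R^*(\cC^n)$ is the usual tautological ring of the $(n+1)$st fiber power of the universal curve over $\cM_g$. Equality~\eqref{van-c} becomes Looijenga's vanishing theorem.

The space $B_n$ is the universal curve over $\cM_{g,n}$. Multiplying a class from $\cM_{g,n}$ by $\psi$ and pushing it forward, we see that~\eqref{van-n} gives Ionel's vanishing theorem.

\section{The theta relation}\label{sec-theta}

We recall the theta relation in Section~\ref{sec-jacobian} and write it for a particular divisor in Section~\ref{sec-fiber}. In Section~\ref{sec-new} we derive from it the relations used in the proof.

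\subsection{Divisors of degree zero}\label{sec-jacobian}

\begin{lemma}\label{lem-theta}
Let $\pi\colon X\to S$ be a family of smooth connected projective curves of genus $g$ over a smooth base. If $Z\in A^1(X)$ has degree zero on the fibers, then $\left(\pi_*Z^2\right)^{g+1}=0$ in $A^*(S)$.
\end{lemma}

This is known. After multiplication by an integer, $Z$ defines a section of the relative Jacobian. The class $-\frac12\pi_*Z^2$ is the pullback of the symmetric theta class $\theta$ trivialized along the zero section. The equality $\theta^{g+1}=0$ follows from the results of Deninger and Murre~\cite{dm}, see~\cite[Section~2.1]{cgjz}. The lemma is also the restriction of~\cite[Theorem~8]{bhpss} to smooth curves.

\subsection{The class of a fiber}\label{sec-fiber}

Let $N\geq 1$. Consider the curve $\pi\colon\cC^N\times_B\cC\to\cC^N$ with its sections $p_1,\dots,p_N$. Put
\begin{equation}
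t=-2\xi_1,\qquad \delta=\xi+\xi_1,\qquad \delta_i=p_i^*\delta,\qquad m=\pi_*(\omega\delta).
\end{equation}
On the Hurwitz space, $k\delta$ is the class of the fiber of $f$ through $p_1$, and $kt$ is the cotangent class of the target at $f(p_1)$. Since $\xi^2=\xi_1^2$, we have
\begin{equation}\label{delta-rules}
\pi_*\delta=1,\qquad \delta^2=-t\delta,\qquad \delta_i^2=-t\delta_i,\qquad \delta_1=-t.
\end{equation}

Let $a_1,\dots,a_N$ be integers and let $A=\sum a_i$. The class $Z=\sum a_i[p_i]-A\delta$ has degree zero on the fibers. We denote $-\pi_*Z^2$ by $\Theta_N$. Thus
\begin{equation}\label{theta}
\Theta_N=-\sum_{i,j=1}^N a_ia_j\Delta_{ij}+2A\sum_{i=1}^N a_i\delta_i+A^2t,
\end{equation}
where $\Delta_{ii}=-\psi_i$. By Lemma~\ref{lem-theta}, $\Theta_N^{g+1}=0$ for all integer values of the $a_i$. Hence this equality holds in the polynomial ring $R^*(\cC^N)[a_1,\dots,a_N]$. From now on the $a_i$ are formal variables.

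\subsection{Integration over a fiber of the function}\label{sec-new}

Consider the operator
\begin{equation}
D_N=\sum_{i=1}^N\delta_i\,a_i\frac{\partial}{\partial a_i}.
\end{equation}
It multiplies the coefficient of $a_1^{\nu_1}\cdots a_N^{\nu_N}$ by $\sum\nu_i\delta_i$.

\begin{lemma}\label{lem-main}
If $N\geq 1$, $r\geq g+1$, and $0\leq l\leq r$, then
\begin{equation}\label{relation}
\prod_{j=0}^{l-1}\bigl(m+(2j-1)t-D_N\bigr)\,\Theta_N^{r-l}=0.
\end{equation}
\end{lemma}

\begin{proof}
We write $*$ for the index $N+1$. For a polynomial $F$ in $a_1,\dots,a_N,a_*$ with coefficients in $R^*(\cC^{N+1})$, let $T(F)$ be the coefficient of $a_*^2$ in $\pi_*(\delta_*F)$. Let us show that, for $s\geq 1$,
\begin{equation}\label{T-theta}
T\left(\frac{\Theta_{N+1}^s}{s!}\right)=(m-t-D_N)\frac{\Theta_N^{s-1}}{(s-1)!}.
\end{equation}

By~\eqref{theta}, $\Theta_{N+1}=\Theta_N+2a_*\lambda+a_*^2\mu$, where
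\begin{equation}
\lambda=\sum_{i=1}^Na_i(\delta_i-\Delta_{i*})+A(\delta_*+t),\qquad
\mu=\psi_*+2\delta_*+t.
\end{equation}
Here $A=a_1+\dots+a_N$. So the left-hand side of~\eqref{T-theta} is
\begin{equation}\label{T-expanded}
\pi_*(\delta_*\mu)\frac{\Theta_N^{s-1}}{(s-1)!}+2\pi_*(\delta_*\lambda^2)\frac{\Theta_N^{s-2}}{(s-2)!},
\end{equation}
and the second term is absent for $s=1$. Since $\delta_*(\delta_*+t)=0$, we get $\pi_*(\delta_*\mu)=m-t$ and
\begin{align*}
\pi_*(\delta_*\lambda^2)
&=\sum_{i,j=1}^Na_ia_j\,\pi_*\bigl(\delta_*(\delta_i-\Delta_{i*})(\delta_j-\Delta_{j*})\bigr)\\
&=\sum_{i,j=1}^Na_ia_j\,\delta_i(\Delta_{ij}-\delta_j).
\end{align*}
On the other hand,
\begin{equation*}
\frac{\partial\Theta_N}{\partial a_i}=-2\sum_{j=1}^Na_j(\Delta_{ij}-\delta_j)+2A(\delta_i+t),
\end{equation*}
and multiplication by $\delta_i$ kills the last term. Hence $2\pi_*(\delta_*\lambda^2)=-D_N\Theta_N$. Since $D_N$ is a derivation, \eqref{T-expanded} is equal to the right-hand side of~\eqref{T-theta}.

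On the coefficient of $a_*^2$, the operator $D_{N+1}$ acts as $D_N+2\delta_*$. Since $\delta_*^2=-t\delta_*$, it follows that
\begin{equation}\label{T-D}
T\circ D_{N+1}=(D_N-2t)\circ T.
\end{equation}

Now we use induction on $l$, for all $N$ at once. For $l=0$, relation~\eqref{relation} is the theta relation. Suppose that it holds for some $l<r$. Write it for $N+1$ points and apply $T$. By~\eqref{T-D}, the factors with $j=0,\dots,l-1$ become the factors with $j=1,\dots,l$. By~\eqref{T-theta}, the factor with $j=0$ appears and the exponent of $\Theta$ drops by one. We obtain~\eqref{relation} for $l+1$.
\end{proof}

\subsection{Example}

Put $u=\pi_*(\omega\xi)$, so that $m=u+(2g-2)\xi_1$. For $l=r=g+1$, Lemma~\ref{lem-main} gives
\begin{equation}
\prod_{j=0}^g\bigl(u+(2g-4j)\xi_1\bigr)=0.
\end{equation}
We can check this directly for the family of Section~\ref{sec-pointed}. The product of the factors with $j=0$ and $j=g$ is $u^2-4g^2c$. It is zero, because $u=g\psi$ and $c=\psi^2/4$.

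\section{Proof of Theorem~\ref{thm-general}}\label{sec-proof}

We fix $n\geq 1$. For $N\geq n$, let $I_N\subset R^*(\cC^N)$ be the ideal generated by the classes $\Delta_{ij}$ with $1\leq i<j\leq n$. Put $Q=R^*(\cC^n)/I_n$. We have to prove that $Q^r=0$ for $r\geq g+1$.

In Sections~\ref{sec-aux} and~\ref{sec-monomials} we construct an ordered spanning set of $Q^r$. In Section~\ref{sec-elimination} we express each element of this set through the preceding ones.

\subsection{Auxiliary points}\label{sec-aux}

For $N\geq n$ put
\begin{equation}
\chi_N=2g-2+N,\qquad
\Omega_N=\prod_{j=n+1}^N\Bigl(\psi_j+\sum_{i<j}\Delta_{ij}\Bigr).
\end{equation}
Let $\rho\colon\cC^N\to\cC^n$ forget the last $N-n$ points. For $F\in R^*(\cC^N)$ we define
\begin{equation}
\br{F}=\frac{\rho_*(\Omega_NF)}{\chi_n\chi_{n+1}\cdots\chi_{N-1}}\in Q.
\end{equation}
The bracket preserves codimension and is linear over $R^*(\cC^n)$. The pushforward of the last factor of $\Omega_{N+1}$ to $\cC^N$ is $\chi_N$. So $\br{F}$ does not change if we regard $F$ as a class on $\cC^{N+1}$.

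\begin{lemma}\label{lem-bracket}
Let $F\in R^*(\cC^N)$. Then $\br{\Delta_{ij}F}=0$ for $1\leq i<j\leq N$. For $e,b\geq 0$,
\begin{equation}\label{new-point}
\br{\pi_*(\omega^{e+1}\delta^b)\,F}
=\chi_N\br{\psi_{N+1}^e\delta_{N+1}^bF}-\sum_{i=1}^N\br{\psi_i^e\delta_i^bF}.
\end{equation}
\end{lemma}

\begin{proof}
By Section~\ref{sec-rules} and the projection formula, $\rho_*I_N\subset I_n$. So for the first statement it is enough to show that $\Delta_{ij}\Omega_N\in I_N$. We use induction on $N$. For $N=n$ this holds by definition. If $N>n$ and $j<N$, it follows from the induction hypothesis. If $N>n$ and $j=N$, then
\begin{equation*}
\Delta_{iN}\Omega_N=\Delta_{iN}\sum_{h<N,\ h\neq i}\Delta_{hi}\,\Omega_{N-1},
\end{equation*}
because $\Delta_{iN}(\psi_N+\Delta_{iN})=0$ and $\Delta_{iN}\Delta_{hN}=\Delta_{iN}\Delta_{hi}$. The induction hypothesis applies to each term.

For the second statement, note that the pushforward to $\cC^N$ of
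\begin{equation*}
\Bigl(\psi_{N+1}+\sum_{i=1}^N\Delta_{i,N+1}\Bigr)\psi_{N+1}^e\delta_{N+1}^b
\end{equation*}
is equal to $\pi_*(\omega^{e+1}\delta^b)+\sum_{i=1}^N\psi_i^e\delta_i^b$.
\end{proof}

\subsection{Standard monomials}\label{sec-monomials}

Put $\eps=\psi_1-t$. A \emph{standard monomial} is a formal product
\begin{equation}\label{monomial}
M=t^l\eps^{e}\prod_{i=2}^N\psi_i^{e_i}\delta_i^{b_i},
\qquad l,e,e_i\geq 0,\quad b_i\in\{0,1\},
\end{equation}
where $N\geq n$ is arbitrary. We put $d=\sum_{i\geq 2}e_i$ and $w=\sum_{i\geq 2}b_i$. The degree of $M$ is $l+e+d+w$.

By~\eqref{delta-rules}, any polynomial in the classes $t$, $\psi_i$, $\delta_i$ is a linear combination of standard monomials. Note that the substitution $\delta_i^2=-t\delta_i$ changes neither $d$ nor $e$.

\begin{lemma}\label{lem-span}
The brackets of the standard monomials of degree $r$ span $Q^r$.
\end{lemma}

\begin{proof}
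We have $\xi=\delta+t/2$, $\delta^2=-t\delta$, $\pi_*1=0$, and $\pi_*\delta=1$. Therefore the algebra $Q$ is generated by $t$, by the classes $\psi_i$, $\delta_i$ with $i\leq n$, and by the classes $\pi_*(\omega^{e+1}\delta^b)$ with $e,b\geq 0$. The span of the brackets of all standard monomials contains $1$. It is stable under multiplication by $t$, $\psi_i$, $\delta_i$ with $i\leq n$, by linearity of the bracket. It is stable under multiplication by $\pi_*(\omega^{e+1}\delta^b)$, by~\eqref{new-point}. Hence it is the whole of $Q$.
\end{proof}

We compare standard monomials of the same degree by the lexicographic order of the triples
\begin{equation}
(d,\,-e,\,l).
\end{equation}
So $M'$ \emph{precedes} $M$ in three cases: if $d'<d$; if $d'=d$ and $e'>e$; if $d'=d$, $e'=e$, and $l'<l$.

\subsection{Elimination}\label{sec-elimination}

\begin{lemma}\label{lem-elimination}
Let $M$ be a standard monomial of degree $r\geq g+1$. Then $\br{M}$ is a linear combination of the brackets of standard monomials of degree $r$ that precede $M$.
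\end{lemma}

\begin{proof}
By Lemma~\ref{lem-bracket}, inside a bracket we may drop from $\Theta_N$ all $\Delta_{ij}$ with $i\neq j$. Since $\delta_1=-t$, the remaining part of~\eqref{theta} is
\begin{equation}\label{theta-open}
\overline\Theta_N=a_1^2\eps+2a_1\sum_{i=2}^Na_i\delta_i+\sum_{i=2}^Na_i^2\psi_i+\sum_{i,j=2}^Na_ia_j(\delta_i+\delta_j+t).
\end{equation}
We call the summands in these four groups the terms of the first, second, third, and fourth kind. Let $M$ be given by~\eqref{monomial}.

\smallskip
\emph{Case 1: $e=w=0$.} Here $M=t^l\prod_{i\geq2}\psi_i^{e_i}$. Let $K$ be the coefficient of
\begin{equation*}
\prod_{i=2}^Na_i^{2e_i}\cdot a_{N+1}\cdots a_{N+2l}
\end{equation*}
in $\overline\Theta_{N+2l}^{\,r}$. By the theta relation, $\br{K}=0$.

A product of terms that contributes to $K$ contains $a_i^2\psi_i$ at most $e_i$ times for $i\leq N$, and does not contain it for $i>N$. If one of these bounds is not attained, the product gives monomials with smaller $d$. Otherwise the other $l$ factors are of the fourth kind, and they split the indices $N+1,\dots,N+2l$ into pairs. Choosing $t$ in all of them, we get $M$ with a positive coefficient. Any other choice gives a monomial with the same $d$ and $e$ and with smaller $l$. So $K$ is a positive multiple of $M$ plus preceding monomials.

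\smallskip
\emph{Case 2: $e+w>0$.} Write $M=t^lM_0$, where $M_0$ has degree $r-l$. Put
\begin{equation}
\nu_1=2e+w>0,\qquad \nu_i=2e_i+b_i\quad(2\leq i\leq N),
\end{equation}
and $\nu_i=b_i=0$ for $i>N$. Then $\sum\nu_i=2(r-l)$. Let $K$ be the coefficient of $\prod a_i^{\nu_i}$ in $\overline\Theta_N^{\,r-l}$. We claim that
\begin{equation}\label{K}
K=\gamma M_0+K',\qquad \gamma>0,
\end{equation}
where each standard monomial in $K'$ has either $d'<d$, or $d'=d$ and $e'>e$.

Indeed, a product that contributes to $K$ contains $a_i^2\psi_i$ at most $e_i$ times. If one of these bounds is not attained, then $d'<d$. Otherwise the other factors contribute $a_1^{2e+w}\prod_{b_i=1}a_i$. Suppose that $v$ of them are of the fourth kind. Then $w-2v$ are of the second kind, and therefore $e+v$ are of the first kind. If $v>0$, we have $e'>e$. If $v=0$, the product gives $2^wM_0$. This proves~\eqref{K}.

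The coefficient of $\prod a_i^{\nu_i}$ in~\eqref{relation} gives
\begin{equation}\label{rel-bracket}
\br{K\prod_{j=0}^{l-1}\Bigl(m+(2j-1+\nu_1)t-\sum_{i=2}^N\nu_i\delta_i\Bigr)}=0.
\end{equation}
Let us get rid of $m$. By~\eqref{new-point}, for $F\in R^*(\cC^{N+j})$ we have
\begin{equation*}
\br{mF}=\br{\Bigl(\chi_{N+j}\,\delta_{N+j+1}+t-\sum_{i=2}^{N+j}\delta_i\Bigr)F}.
\end{equation*}
We apply this to the factors of~\eqref{rel-bracket} in the order $j=0,1,\dots,l-1$, adding one auxiliary point at each step. The result is $\br{KL_0\cdots L_{l-1}}=0$, where
\begin{equation}
L_j=(\nu_1+2j)t+\chi_{N+j}\,\delta_{N+j+1}-\sum_{i=2}^{N+j}(\nu_i+1)\delta_i.
\end{equation}

Multiplication by $L_j$ does not change the exponents of $\eps$ and of the $\psi_i$. So all monomials in $K'L_0\cdots L_{l-1}$ precede $M$.

Now expand $M_0L_0\cdots L_{l-1}$. If we choose in some factor a class $\delta_i$ with $b_i=0$, then the resulting standard monomial has the same $d$ and $e$ and larger $w$. Its exponent of $t$ is less than $l$, so it precedes $M$. If $b_i=1$, then $\delta_iM_0=-tM_0$. Hence all the remaining choices add up to
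\begin{equation}
\prod_{j=0}^{l-1}\Bigl(\nu_1+2j+\sum_{i\geq 2,\ b_i=1}(\nu_i+1)\Bigr)\cdot M.
\end{equation}
Every factor here is positive, since $\nu_1>0$. So $KL_0\cdots L_{l-1}$ is a positive multiple of $M$ plus preceding monomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Fix $r\geq g+1$. Only finitely many triples $(d,-e,l)$ occur in degree $r$, although the number of points is not bounded. By Lemma~\ref{lem-elimination} and induction on the triple, $\br{M}=0$ for every standard monomial of degree $r$. By Lemma~\ref{lem-span}, $Q^r=0$.
\end{proof}

\section{Exactness of the bounds}\label{sec-exact}

\subsection{Statement}

We return to $B=\cH_{k,g}$. Recall that $u=\pi_*(\omega\xi)\in R^1(\cH_{k,g})$.

\begin{theorem}\label{thm-exact}
Let $k\geq 2g$ and $n\geq 1$. Then the classes
\begin{gather*}
u^{g-1}\in R^{g-1}(\cH_{k,g}),\qquad
u\psi_1^{g-1}\in R^g(\cH_{k,g,n}),\\
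u\psi_1^{g-1}\Delta_{12}\cdots\Delta_{1n}\in R^{g+n-1}(\cC^n)
\end{gather*}
are nonzero.
\end{theorem}

We shall use the theorem of Buryak, Shadrin, and Zvonkine~\cite{bsz}: for $g\geq 2$ and $n\geq 1$, the classes $\psi_1^{g-1},\dots,\psi_n^{g-1}$ form a basis of the tautological group $R^{g-1}(\cM_{g,n})$. We only need that $\psi_1^{g-1}\neq 0$.

\subsection{Functions with one pole}

Let $G$ be the space of triples $(C,y,f)$, where $(C,y)\in\cM_{g,1}$ and $f$ is a function with a pole of order exactly $k$ at $y$ and no other poles. We consider $f$ up to affine transformations of the target. There is a natural map $G\to\cH_{k,g}$.

\begin{lemma}\label{lem-pole}
Let $k\geq 2g$. The pullback of $u$ to $G$ is equal to $g\psi$, where $\psi$ is the cotangent class at $y$. The pullback $A^*(\cM_{g,1})\to A^*(G)$ is an isomorphism, and this remains true after a smooth base change.
\end{lemma}

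\begin{proof}
The point $\infty$ defines a section $\sigma$ of $\cP$ over $G$. We have $f^*[\sigma]=k[y]$ and $\omega_{\cP}=-2[\sigma]-\sigma^*\omega_{\cP}$. Restricting the first equality to $y$, we get $\sigma^*\omega_{\cP}=k\psi$. This is a special case of Ionel's relation between the cotangent lines~\cite{io}. Hence $\xi$ is given by~\eqref{xi-pointed}, and $u=g\psi$ by~\eqref{u-pointed}.

Since $k-1>2g-2$, the spaces $H^0(C,\cO(ky))/\mathbb{C}$ form a vector bundle $E$ over $\cM_{g,1}$, and the spaces $H^0(C,\cO((k-1)y))/\mathbb{C}$ form a subbundle $E'$ of corank one. We have $G=\PP(E)\setminus\PP(E')$. The second statement follows from the projective bundle formula and excision.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-exact}}

By Lemma~\ref{lem-pole}, the pullback of $u^{g-1}$ to $G$ is $g^{g-1}\psi^{g-1}\neq 0$.

Let $U$ be the space of tuples $(C,y,p_1,\dots,p_n)$, where the $p_i$ are distinct and $y$ is arbitrary. Then
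\begin{equation*}
G\times_{\cH_{k,g}}\cH_{k,g,n}=G\times_{\cM_{g,1}}U.
\end{equation*}
By Lemma~\ref{lem-pole}, the Chow ring of this space is $A^*(U)$, and $u\psi_1^{g-1}$ pulls back to $g\psi\psi_1^{g-1}$. The map $U\to\cM_{g,n}$ forgetting $y$ is proper. It takes this class to $g(2g-2)\psi_1^{g-1}\neq 0$.

Finally, the pushforward of the third class to the first factor $\cC=\cH_{k,g,1}$ is $u\psi_1^{g-1}$, which is nonzero by the above. \qed

\section{Classes of ramification strata}\label{sec-strata}

\subsection{Statement}

Let $A_1,\dots,A_q$ be partitions of $k$ other than $(1,\dots,1)$ and $(2,1,\dots,1)$, and let $\ell_i$ be the length of $A_i$. Consider the covers that have exactly $q$ nonsimple critical values, with ramification profiles $A_1,\dots,A_q$. Denote the closure of this locus in $\cH_{k,g}$ by $S(A_1,\dots,A_q)$. If it is not empty, it has pure codimension $\sum_{i=1}^q(k-\ell_i-1)$.

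\begin{theorem}\label{thm-strata}
If $\sum_{i=1}^q(k-\ell_i-1)\geq g$, then $[S(A_1,\dots,A_q)]=0$ in $A^*(\cH_{k,g})$.
\end{theorem}

For example, the locus of covers with a point of total ramification has zero class for $k\geq g+2$.

By Theorem~\ref{thm-hurwitz}, it is enough to show that the classes of the strata are tautological. Universal expressions for such classes are the subject of~\cite{kl}. We give a direct argument, which works in the Chow ring.

\subsection{Strata with marked points}

The \emph{type} of a point $(f,p_1,\dots,p_n)\in\cC^n$ records which of the $p_i$ coincide, the ramification indices of $f$ at the $p_i$, and which of the values $f(p_i)$ coincide. Let $Z_\tau$ be the closure of the locus of points of type $\tau$.

We use the standard local description of the Hurwitz space. Fix a coordinate on the target. Then deformations of $f$ are the same as independent deformations
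\begin{equation*}
z^a+c_{a-2}z^{a-2}+\dots+c_0
\end{equation*}
of the germs of $f$ at its critical points. This has two consequences.

(i) Suppose that the $p_i$ are distinct and have ramification indices $a_i$. Then the Taylor coefficients of $f$ at $p_i$ of orders $0,\dots,a_i-1$, taken for all $i$, are a part of a local coordinate system.

(ii) Any two points of the same type have isomorphic neighborhoods. The isomorphism identifies the families of germs of $f$ near the marked points, up to translations of the values.

\begin{lemma}\label{lem-strata}
For any type $\tau$, the class $[Z_\tau]$ lies in $R^*(\cC^n)$.
\end{lemma}

\begin{proof}
We use induction on $n$ and then on the codimension of $Z_\tau$. If two marked points coincide in $\tau$, then $Z_\tau$ is the image of a stratum of $\cC^{n-1}$ under a diagonal embedding. If $\tau$ is the generic type, then $[Z_\tau]=1$.

In the remaining case, let $\tau'$ be obtained from $\tau$ by dropping one condition. Namely, we either lower one ramification index $a_i$ by one, or separate one value $f(p_i)$ from the values $f(p_j)$ equal to it. On $Z_{\tau'}$, the dropped condition is the vanishing of the derivative of order $a_i-1$ at $p_i$, or of the difference $f(p_i)-f(p_j)$. This is a section of a line bundle with first Chern class $(a_i-1)\psi_i+2k\xi_i$ or $k(\xi_i+\xi_j)$, respectively. By the induction hypothesis, the divisor $W$ of this section has a tautological class in $\cC^n$.

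By (i), outside the diagonals $W$ coincides with $Z_\tau$, taken with multiplicity one. Consider any other component of $W$, and let $\tau''$ be the type of its general point. Some marked points coincide in $\tau''$. By (ii), all points of type $\tau''$ lie on $W$, and all components of $Z_{\tau''}$ occur in $W$ with the same multiplicity. So $[W]-[Z_\tau]$ is a linear combination of such classes $[Z_{\tau''}]$, and they are tautological by the induction on $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-strata}}

Mark all critical points over the $q$ nonsimple critical values. This defines a type $\tau$. The projection $Z_\tau\to S(A_1,\dots,A_q)$ is proper and generically finite on every component. Its degree over each component is the number of possible markings, which depends only on $A_1,\dots,A_q$. By Lemma~\ref{lem-strata} and Section~\ref{sec-rules}, the class $[S(A_1,\dots,A_q)]$ is tautological. It vanishes by~\eqref{van-0}. \qed

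\end{document}
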